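\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\hat{\mathcal O}}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\oJ}{\overline J}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of toroidalization]{A short proof of toroidalization of morphisms from 3-folds to surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutkosky proved that, in characteristic zero, a dominant morphism from a 3-fold to a surface becomes toroidal after blowing up nonsingular subvarieties of the source and target. We give a short, self-contained proof of both halves of this theorem: preparation, and the passage from a prepared morphism to a toroidal one. The order of the logarithmic Jacobian ideal is lowered by moving one fixed curve off the locus of maximal order and then principalizing one globally defined ideal. No local constructions have to be patched.
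\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Consider a dominant morphism $f:X\to Y$ of nonsingular varieties, with simple normal crossings (SNC) divisors $D_Y$ and $D_X=f^{-1}(D_Y)_{\rm red}$. It is \emph{toroidal} if, formally at each point, it is a dominant toric morphism with these divisors as the toric boundaries. Equivalently, its logarithmic Jacobian matrix has rank $\dim Y$ everywhere \cite[Lemma 1.5]{C2}. To toroidalize $f$ is to find a commutative square
$$
\begin{array}{ccc}
X'&\stackrel{f'}{\longrightarrow}&Y'\\
\downarrow&&\downarrow\\
X&\stackrel{f}{\longrightarrow}&Y
\end{array}
$$
in which $f'$ is toroidal and the vertical maps are sequences of blow ups with nonsingular centers.

Over a curve, such a square is provided by Hironaka's theorem \cite{H}. In arbitrary dimension it exists locally \cite{C1}, \cite{BB}, and it exists globally if more general modifications are allowed \cite{AK}, \cite{ATW2}. Cutkosky solved the problem as stated for morphisms from 3-folds to surfaces \cite{C2} and for morphisms of 3-folds \cite{C3}.

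His proof for a 3-fold over a surface has two steps. The first blows up only the source, and makes the morphism \emph{prepared}: the ideal $J$ of maximal minors of the logarithmic Jacobian matrix becomes invertible. The second blows up both varieties until $J$ is the unit ideal. Cutkosky greatly shortened the first step in \cite{C4} (see also the corrigendum \cite{C5}). That proof blows up auxiliary general curves, lowers an invariant $\sigma_D$ locally by an analysis of charts, and then patches the local constructions. The most recent proof, by Jiang \cite{J}, obtains the first step by adapting the work of Belotto da Silva, Bierstone, Grandjean and Milman on logarithmic Fitting ideals \cite{BBGM}. Both \cite{C4} and \cite{J} quote the second step, from \cite[Sections 18 and 19]{C2} or from its generalization \cite{CK}.

Here we prove both steps, using no result from these papers and no resolution theorem. In the first step, the coefficients of a Tschirnhaus expansion have to be made monomial along the locus $\Sigma$ where the invariant is largest. The only obstruction is a curve $\Gamma$, which has no component in $D_X$ and can be fixed at the outset. Blowing up where $\Gamma$ meets $\Sigma$ lowers an intersection number, so the two eventually separate. The invariant then drops everywhere when we principalize the natural ideal of $\Sigma$. Both stages are controlled by the same application of Taylor's formula (Lemma \ref{Taylor}), which replaces the analysis of charts. In the second step, when a point $s$ of the surface is blown up, we principalize $\mm_s\OO_X+J$ before $\mm_s\OO_X$. The effect on the multiplicities of $J$ can then be read off directly.

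Several ingredients are borrowed. The division into two steps, the invariant, and the aim of reaching a Tschirnhaus form with monomial coefficients are Cutkosky's \cite{C2}, \cite{C4}. The use of points and other globally defined centers in place of general curves is in \cite{BBGM}. Chains of logarithmic derivative ideals are used in \cite{B}, \cite{BB} and \cite{ATW1}, and our ideal of $\Sigma$ is the logarithmic version of the usual maximal contact ideal (see \cite{W}). Matsuki \cite{M} measures progress by the logarithmic ramification divisor for maps of surfaces, and anticipates that a similar analysis works whenever $J$ is invertible.

Section \ref{S2} defines the invariant and proves two elementary principalization lemmas. Section \ref{S3} is local. The invariant is reduced in Section \ref{S4}, and the surface is blown up in Section \ref{S5}. Preparation (Theorem \ref{ThmA}) and toroidalization (Theorem \ref{ThmB}) are stated and deduced in Section \ref{S6}. The definitions to keep in mind are \emph{prepared} (Definition \ref{prep}), $\sigma$ and \emph{clean} (Definition \ref{sigma}), and \emph{adapted} (Definition \ref{adapted}).

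\section{Principalization and the invariant $\sigma$}\label{S2}

Throughout, $f:X\to S$ is a dominant morphism from a nonsingular 3-fold to a nonsingular surface, $D_S$ and $D=f^{-1}(D_S)_{\rm red}$ are reduced SNC divisors, and $f$ is smooth on $X\setminus D$. We do not assume that $f$ is proper. Points are closed points. Local computations are made in the complete local ring $\hO_p$, with maximal ideal $\mm_p$, and a subscript $p$ on a coherent sheaf denotes its completed stalk.

An \emph{$n$-point} of $X$ or $S$ is a point on exactly $n$ components of the divisor. A \emph{2-curve} is an irreducible component of the intersection of two components of $D$. \emph{Coordinates} at $p$ are regular parameters of $\hO_p$ which include an equation of each component of $D$ through $p$. These equations are the \emph{boundary} coordinates, and the others are \emph{free}. A \emph{monomial} is a unit times a product of powers of boundary coordinates. An ideal is \emph{monomial} if it is locally generated by monomials. By faithful flatness, this can be checked before or after completion.

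Write $\Omega=\Omega^1_X(\log D)$. It has a local basis consisting of $dx/x$ for the boundary coordinates $x$ and $dz$ for the free coordinates $z$. Sections of its dual are \emph{logarithmic vector fields}. An element $z\in\mm_p$ is a free coordinate in some system if and only if $\delta z$ is a unit for some logarithmic vector field $\delta$. We then say that $z$ is free.

A blow up is \emph{permissible} if its center is a point of $D$, or a curve in $D$ which is defined by two coordinates at each of its points. Permissible blow ups preserve our hypotheses and do not change $X\setminus D$. A sequence of blow ups of 2-curves is \emph{combinatorial}. When $\pi:X'\to X$ is a sequence of permissible blow ups, we mark the objects attached to $X'$ with a prime. Functions, forms and vector fields on $X$ keep their names on $X'$, where the vector fields may acquire poles along $D'$.

Suppose that $\pi$ is one permissible blow up, with center defined at $p$ by coordinates $c_i$. Let $q\in\pi^{-1}(p)$, and let $e$ be an equation of the exceptional divisor at $q$. Then
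\begin{equation}\label{forms}
\Omega'_q=(\pi^*\Omega)_q+\sum_{c_i\ \rm free}\hO_q\,\frac{dc_i}{e}.
\end{equation}
Indeed, we may take $e$ among the $c_i$. Then $\Omega'_q$ is generated by $de/e$, by $dc_i/e-(c_i/e)\,de/e$ for free $c_i$, by $dc_i/c_i-de/e$ for boundary $c_i$, and by the basis form of the remaining coordinate, if there is one. In particular, $\Omega'=\pi^*\Omega$ when $\pi$ is combinatorial. Formula (\ref{forms}) holds equally for the blow up of $S$ at a point of $D_S$.

\begin{Lemma}\label{comb}
\begin{enumerate}
\item[1)] If an ideal sheaf $L$ is locally generated by two monomials, then it can be made invertible by successively blowing up 2-curves along which it is not invertible.
\item[2)] Given finitely many nonzero monomial ideals on open subsets of $X$, there is a combinatorial morphism $X'\to X$ which makes all of them invertible.
\end{enumerate}
\end{Lemma}

\begin{proof}
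This is well known (compare \cite{G}). For 1), write $L_p=(g,h)$ and put $d_i=\ord_{E_i}(g/h)$ for the components $E_i$ of $D$ through $p$. Then $L_p$ is principal unless $d_id_j<0$ for some $i,j$. In that case call the 2-curve of $E_i\cap E_j$ through $p$ bad, of weight $|d_id_j|$. The weight does not depend on $p,g,h$: it is the colength, at the generic point of the curve, of $L$ divided by its greatest common divisor.

Blow up a bad curve of maximal weight, say with $d_1>0>d_2$. The exceptional divisor $E$ has $d=d_1+d_2$. If $E\cap E_j$ is bad and $d>0$, then $E_1\cap E_j$ was bad, with greater weight. If $d<0$, the same is true of $E_2\cap E_j$. So the number of bad curves of the given maximal weight drops, and the process ends.

For 2), there are finitely many effective divisors $G_i$ supported on $D$ such that each of the ideals is locally generated by equations of some of the $G_i$. Apply 1) to each $\OO_X(-G_i)+\OO_X(-G_j)$ in turn. Afterwards, the equations of the $G_i$ are totally ordered by divisibility at every point.
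\end{proof}

\begin{Lemma}\label{princ}
Let $K$ be an ideal sheaf such that $K_p=(z)+N$ at every $p\in V(K)$, where $z$ is free and $N$ is a nonzero monomial ideal. Then there is a sequence of permissible blow ups $\pi:X'\to X$, combinatorial over $X\setminus V(K)$, such that $K\OO_{X'}$ is invertible and
\begin{equation}\label{forms2}
\Omega'_q=(\pi^*\Omega)_q+\hO_q\,\frac{dz}{e},\qquad\text{where }(e)=K\hO_q,
\end{equation}
for all such $p$ and $z$ and all $q\in\pi^{-1}(p)$. If every $N$ is principal, we may take $\pi$ to be an isomorphism over $X\setminus V(K)$.
\end{Lemma}

\begin{proof}
The right side of (\ref{forms2}) contains $dw/e=(w/e)\,dw/w$ for each monomial $w\in N$. By the Leibniz rule it contains $dh/e$ for all $h\in K_p$, so it is independent of the choice of $z$ and $N$. Changing $z$ modulo $\mm_pK_p$, we may assume that $z\in\OO_{X,p}$. The presentation of $K$ then holds on a neighborhood of $p$, on which $dz$ is a nowhere vanishing section of $\Omega$. Finitely many such neighborhoods cover $V(K)$. Combinatorial morphisms preserve $\Omega$, so Lemma \ref{comb} reduces us to the case where $K_p=(z,w)$, with $w$ a monomial, at every $p\in V(K)$.

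Now the branches of $V(K)$ at $p$ are the curves $x=z=0$, where $x$ is a boundary coordinate dividing $w$. Each lies in only one component of $D$, and different branches lie in different components. Hence every irreducible component $C$ of $V(K)$ is a permissible center. Blow up one of them, and divide the pullback of $K$ by the ideal of the exceptional divisor to obtain $K_1$.

Above $p\in C$, at the points where $z$ generates $(x,z)$, the ideal $K_1$ is trivial and (\ref{forms2}) is (\ref{forms}). At the one remaining point, $z_1=z/x$ is free, $K_1=(z_1,w/x)$, and the logarithmic forms are generated by $\Omega$ and $dz_1$. Thus $K_1$ is of the same type as $K$, and the sum of its colengths at the generic points of its zero set is smaller by one. Apply induction to $K_1$. Above the remaining point, if $e_1$ generates $K_1\hO_q$, we find that $\Omega'_q$ is generated by $\Omega$ and $dz_1/e_1$. This gives (\ref{forms2}), because $e=xe_1$ and
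$dz/e=dz_1/e_1+(z_1/e_1)\,dx/x$.
\end{proof}

\begin{Definition}\label{prep}
The Jacobian ideal $J$ of $f$ is locally generated by the coefficients, in a basis of $\bigwedge^2\Omega$, of the pullback of a generator of $\Omega^2_S(\log D_S)$. We say that $f$ is prepared if $J$ is invertible.
\end{Definition}

We have $V(J)\subset D$. The definition in \cite{C4} uses $\Omega^2_S$ instead. This multiplies $J$ locally by a monomial, and so gives the same notion.

To compute $J$ we use a \emph{base pair}. This consists of functions $u,v$ on an open set $V\subset S$, such that $u=0$ is an equation of $D_S$ and $du\wedge dv$ has no zeros outside $D_S$. Near a 1-point we can take regular parameters. Near a 2-point with boundary parameters $u_1,u_2$, we can take $u=u_1u_2$ and $v=u_2$. On $f^{-1}(V)$, the form $du/u$ is a nowhere vanishing section of $\Omega$, so the logarithmic vector fields which kill $u$ form a bundle $\FF$ of rank two. The ideal
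$$
I=(\delta v\mid\delta\in\FF)
$$
is the ideal of coefficients of $\frac{du}{u}\wedge dv$. Hence $I$ is locally a monomial times $J$.

At $p\in D\cap f^{-1}(V)$, multiply one boundary coordinate by a unit so that $u=t^l$, where $t$ is a product of positive powers of the boundary coordinates $x_i$ whose exponents have greatest common divisor $1$. Then $\FF_p$ has a basis consisting of the partial derivatives in the free coordinates and constant linear combinations of the $x_i\partial_{x_i}$. These operators act term by term on a power series, without changing the exponents of the $x_i$ and without cancellation. The terms killed by all of them are the powers of $t$. So if $g$ is a monomial with $I_p\subset(g)$, then
\begin{equation}\label{split}
u=t^l,\qquad v=P(t)+gF,\qquad P\in\kk[[t]],\quad F\in\hO_p.
\end{equation}

For any ideal sheaf $L$, let $\Delta L$ be generated by $L$ and by the derivatives of its sections along logarithmic vector fields. The increasing chain $\Delta^kL$ stabilizes, at an ideal $L^\infty$.

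\begin{Lemma}\label{delta}
We have $\Delta N=N$ for a monomial ideal $N$, and $\Delta(gL)=g\Delta L$ for a monomial $g$. The operation $\Delta$ commutes with pullback by combinatorial morphisms. The ideal $L^\infty$ is monomial.
\end{Lemma}

\begin{proof}
The first two statements hold because $\delta g\in(g)$ for logarithmic $\delta$, and the third because $\Omega'=\pi^*\Omega$. In coordinates $x,y,z$, the ideal $L^\infty_p$ is stable under $x\partial_x$, $y\partial_y$ and $z\partial_z$. The products $x^iy^jz^k$ are eigenvectors with distinct triples of eigenvalues. Working modulo powers of $\mm_p$, we see that $L^\infty_p$ contains every term of each of its elements. Differentiation then removes the free coordinates from these terms.
\end{proof}

\begin{Definition}\label{sigma}
For $p\in X$, let $\sigma(p)$ be the least $k$ such that $\Delta^kJ_p=J^\infty_p$. We say that $X$ is clean if $J^\infty$ is invertible, and we then define $\oJ$ by $J=J^\infty\oJ$.
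\end{Definition}

The function $\sigma$ is bounded, and $\sigma$ and $\oJ$ can be computed with $I$ in place of $J$. We will bound $\sigma$ by the following consequence of Lemma \ref{delta}. If $Q$ is a monomial ideal, then
\begin{equation}\label{sandwich}
I_p\subset Q\subset\Delta^kI_p\quad\Longrightarrow\quad Q=I^\infty_p\ \text{ and }\ \sigma(p)\le k.
\end{equation}
Under a combinatorial morphism, the ideals $\Delta^kJ$ pull back, so $\sigma$ does not increase and cleanness is preserved. By Lemma \ref{comb}, any $X$ can be made clean by such a morphism.

If $X$ is clean, then $\sigma(p)$ is the least $k$ with $\Delta^k\oJ_p=(1)$. This is the order at $p$ of the restriction of $\oJ$ to the intersection of the components of $D$ through $p$, which is the invariant $\sigma_D(p)$ of \cite{C4}. If $X$ is clean and $\sigma$ is identically zero, then $f$ is prepared.

\section{Local forms at points of maximal order}\label{S3}

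In this section and the next, $m\ge2$ is fixed, $X$ is clean, and $\sigma\le m-1$ on $X$. We put
$$
K=\Delta^{m-2}\oJ,\qquad \Sigma=V(K)=\{p\mid\sigma(p)=m-1\}\subset D.
$$

\begin{Definition}\label{adapted}
Let $p\in\Sigma$, let $u,v$ be a base pair near $f(p)$, and let $\partial$ be a rational vector field on $X$ with $\partial u=0$. The triple $(u,v,\partial)$ is adapted at $p$ if there is a monomial $\mu\in\hO_p$ such that $\partial\mu=0$, $\mu\partial\in\FF_p$, and $\mu^m\partial^mv$ generates $I^\infty_p$.
\end{Definition}

The factor $\mu$ will allow us to keep the same $\partial$ while blowing up.

\begin{Lemma}\label{exist}
Every $p\in\Sigma$ has an open neighborhood $U$, with a base pair $u,v$ and a section $\partial$ of $\FF$ over $U$, such that $\partial^mv$ generates $I^\infty$ on $U$. This triple is adapted at all points of $\Sigma\cap U$. Further, $\Sigma$ contains no 3-points.
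\end{Lemma}

\begin{proof}
Start from coordinates in $\OO_{X,p}$, and rescale one of them to obtain (\ref{split}), where $g$ is the product of powers of boundary coordinates which generates $I^\infty_p$. Let $F_0$ be the result of setting the boundary coordinates equal to zero in $F$. The corresponding restriction of $\oJ_p=g^{-1}I_p$ is generated by the partial derivatives of $F_0$ and by some constant multiples $\lambda F_0$. It has order $m-1\ge1$, so there must be a free coordinate. A nonzero $\lambda F_0$ vanishes at $p$, and so has larger order than one of the partial derivatives. Hence $F_0-F_0(0)$ has order $m$.

After a linear change of the free coordinates, $\partial_z^mF$ is a unit for one of them, $z$. Then $\partial_z^mv$ generates $I^\infty_p$. The vector field $\partial=\partial_z$ is algebraic, since it belongs to the dual of the basis of $\Omega$ given by $du/u$ and the forms of the two coordinates which were not rescaled. So $\partial^mv$ generates $I^\infty$ on a neighborhood of $p$.
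\end{proof}

\begin{Lemma}\label{normal}
Suppose that $(u,v,\partial)$ is adapted at $p$. Then there are coordinates $x,y,z$ at $p$ such that $z$ is free, $\mu\partial=\partial_z$, $u=x^a$ or $u=x^ay^b$, and
\begin{equation}\label{Tsch}
v=A(x,y)+\sum_{i\ge1}a_i(x,y)z^i,\qquad a_{m-1}=0,\qquad (a_m)=I^\infty_p.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\delta=\mu\partial$ and $I^\infty_p=(g)$. Since $\delta^{m-1}v\in\Delta^{m-2}I_p\subset g\mm_p$, we have $\delta^{m-1}v=gh$ with $h\in\mm_p$. Since $\delta^mv=\mu^m\partial^mv$ generates $(g)$, the element $\delta h$ is a unit, and $h$ is free. Consider the ring homomorphism
$$
\hO_p\to(\hO_p/h)[[z]],\qquad \psi\mapsto\sum_{i\ge0}(\delta^i\psi\bmod h)\,\frac{z^i}{i!}.
$$
It sends $h$ to a unit times $z$ and induces the identity on $\hO_p/h$, so it is an isomorphism. It carries $\delta$ to $\partial_z$, $u$ to its class modulo $h$, and each boundary coordinate to a unit times its class. Choose coordinates $x,y$ in $\hO_p/h$ for which $u$ has the stated form. Then $a_{m-1}=0$ because $h$ divides $\delta^{m-1}v$, and $(a_m)=(g)$ because $\delta^mv$ generates $(g)$.
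\end{proof}

In these coordinates, put $\eta=dy$ and $\theta=\partial_y$ if $p$ is a 1-point. Put $\eta=dy/y$ and $\theta=y\partial_y-\frac ba x\partial_x$ if $p$ is a 2-point. Then $du/u,\eta,dz$ is a basis of $\Omega_p$, and the last two members $\theta,\partial_z$ of the dual basis generate $\FF_p$. We complete the list of coefficients in (\ref{Tsch}) by setting
$$
a_0=\theta A.
$$
Since $\theta v$ and $\partial_zv$ lie in $I^\infty_p$, the monomial $a_m$ divides $a_i$ for all $i\ge0$. Consequently
\begin{equation}\label{top}
(\partial_z^mv)=(a_m),\qquad(\partial_z^{m-1}v)=(a_mz).
\end{equation}

\begin{Lemma}\label{Taylor}
Let $X'\to X$ be a sequence of permissible blow ups, and let $q\in X'$ lie over $p$. Let $\mathbf z=(z_j)$ be some of the free coordinates at $p$, and expand $v=\sum c_\alpha\mathbf z^\alpha$, where the $c_\alpha$ are series in the other coordinates. Assume that some $c_\gamma$ with $|\gamma|=m$ divides all $c_\alpha$ with $|\alpha|>m$. Let $e\in\mm_q$ be a monomial such that $e$ divides $z_j$ and $e\partial_{z_j}\in\FF'_q$ for all $j$. Then the elements $v_\alpha=e^{|\alpha|}\partial_{\mathbf z}^\alpha v$, for $\alpha\neq0$, satisfy $v_\alpha\in\Delta^{|\alpha|-1}I'_q$ and
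$$
(v_\alpha\mid1\le|\alpha|\le m)=(c_\alpha e^{|\alpha|}\mid1\le|\alpha|\le m).
$$
\end{Lemma}

\begin{proof}
For $\delta=e\partial_{z_j}$ we have $e^{|\alpha|+1}\partial_{z_j}\partial_{\mathbf z}^\alpha v=\delta v_\alpha-|\alpha|(\delta e/e)v_\alpha$. This gives the first statement by induction. Let $Q$ be the ideal on the right side of the second. In the expansion
$$
v_\alpha=\sum_{\beta\ge\alpha}\frac{\beta!}{(\beta-\alpha)!}\Big(\frac{\mathbf z}{e}\Big)^{\beta-\alpha}c_\beta e^{|\beta|},
$$
the terms with $|\beta|>m$ lie in $eQ$. So modulo $eQ$, the $v_\alpha$ with $1\le|\alpha|\le m$ are obtained from the generators of $Q$ by an invertible triangular matrix. Nakayama's lemma finishes the proof.
\end{proof}

\begin{Lemma}\label{step}
Let $p\in\Sigma$. If $p$ is a 2-point, let $\pi:X'\to X$ be the blow up of the 2-curve through $p$. If $p$ is a 1-point, let $\pi$ be the blow up of $p$, followed by a combinatorial morphism which makes the result clean. Then:
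\begin{enumerate}
\item[1)] $X'$ is clean, $\sigma\le m-1$ on $X'$, and $\pi(\Sigma')\subset\Sigma$.
\item[2)] If $q\in\Sigma'$, then every triple adapted at $\pi(q)$ is adapted at $q$.
\item[3)] $\oJ\II_D\OO_{X'}\subset\oJ{}'\II_{D'}$, and $\oJ\II_D\hO_q\subset\mm_q\oJ{}'\II_{D'}$ for all $q\in\pi^{-1}(p)$. Here $\II_D$ is the ideal of $D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Where $\pi$ is combinatorial, $\FF$, $I^\infty$ and $\oJ$ pull back and $\sigma$ does not increase. We always have $\pi^*D\ge D'$, and for the blow up of a 2-curve the difference is the exceptional divisor. So it remains to consider a 1-point $p$ and a point $q\in\pi^{-1}(p)$.

Take any triple adapted at $p$ (one exists by Lemma \ref{exist}), and the coordinates of Lemma \ref{normal}. Choose $e\in\{x,y,z\}$ generating $\mm_p\hO_q$. By (\ref{forms}), $du/u$, $dy/e$, $dz/e$ is a basis of $\Omega'_q$. Thus $e\partial_y$, $e\partial_z$ is a basis of $\FF'_q$, and $I'_q=eI\hO_q$. As $\oJ_p\subset\mm_p$, the ideal $I'_q$ is contained in the monomial ideal $e^2I^\infty\hO_q$, and hence so is $(I')^\infty_q$. Comparing the factorizations $I'_q=(I')^\infty_q\,\oJ{}'_q=eI^\infty\oJ\hO_q$ gives $\oJ\hO_q\subset e\oJ{}'_q$. This proves 3).

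Apply Lemma \ref{Taylor} with $\mathbf z=(y,z)$. The coefficient $c_{(0,m)}$ generates $I^\infty_p$, so it divides all $c_\alpha$ with $\alpha\ne0$. Each $c_\alpha$ lies in $\kk[[x]]$, and so is zero or a monomial. Therefore $Q=(v_\alpha\mid1\le|\alpha|\le m)$ is a monomial ideal, with $I'_q\subset Q\subset\Delta^{m-1}I'_q$. By (\ref{sandwich}), $Q=(I')^\infty_q$ and $\sigma(q)\le m-1$. This proves 1).

Suppose that $q\in\Sigma'$. Since $X'$ is clean, one of the $v_\alpha$ generates $Q$, and since $\sigma(q)=m-1$, none with $|\alpha|<m$ does. Those with $|\alpha|=m$ are multiples of $e^m\partial_z^mv$, which must therefore generate $Q$. By (\ref{top}), $v_{(0,m-1)}$ generates $(z/e)Q$. It follows that $e\ne z$, so $\partial_ze=0$. Thus the monomial $e\mu$ satisfies Definition \ref{adapted} at $q$, which proves 2).
\end{proof}

\section{Reduction of $\sigma$}\label{S4}

\begin{Proposition}\label{separate}
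There is a sequence of permissible blow ups $X'\to X$ such that $X'$ is clean, $\sigma\le m-1$ on $X'$, and every point of $\Sigma'$ has an expansion (\ref{Tsch}) in which each of $a_0,\ldots,a_{m-2}$ is zero or a monomial.
\end{Proposition}

\begin{proof}
Cover $\Sigma$ by finitely many open sets $U$, each with a triple $(u,v,\partial)$ as in Lemma \ref{exist}. For each of them, put
$$
H_U=\{\partial^{m-1}v=0\}\subset U\setminus D.
$$
This is empty or nonsingular of dimension two, since $\partial^mv$ has no zeros on $U\setminus D$. Restrict to $H_U$ the 2-form and the functions
\begin{equation}\label{list}
du\wedge dv\qquad\text{and}\qquad\partial^iv\quad(1\le i\le m-2).
\end{equation}
The zero set of each restriction is a union of curves and of connected components of $H_U$. Let $\Gamma\subset X$ be the closure of the union of the one-dimensional irreducible components of all these zero sets, for all $U$. Let $\tilde\Gamma$ be its normalization. No component of $\Gamma$ lies in $D$, so
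$$
n(X)=\dim_\kk H^0\big(\tilde\Gamma,\ \OO_{\tilde\Gamma}/\oJ\II_D\OO_{\tilde\Gamma}\big)
$$
is finite.

If $\Gamma$ meets $\Sigma$, apply Lemma \ref{step} at a point of intersection. The map $\tilde\Gamma\to X$ lifts to $X'$, with image the strict transform of $\Gamma$, and $n(X')<n(X)$ by part 3) of that lemma. Repeating this, we reach an $X'$ on which the strict transform of $\Gamma$ is disjoint from $\Sigma'$.

Let $p\in\Sigma'$. It lies over a point of $\Sigma\cap U$ for some $U$, and the triple chosen on $U$ is adapted at $p$, by Lemma \ref{step}. Take the coordinates of Lemma \ref{normal}. The regular function $\partial^{m-1}v=\mu^{1-m}\partial_z^{m-1}v$ is a monomial times $z$, by (\ref{top}). So the closure $H$ of $H_U$ in $X'$ is nonsingular at $p$, with formal equation $z=0$. Since $p$ is not on the strict transform of $\Gamma$, each item of (\ref{list}) either vanishes identically on $H$ near $p$, or has no zeros on $H\setminus D'$ near $p$. The proposition now follows from
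$$
\frac{du}{u}\wedge dv\,\Big|_H=a_0\,\frac{du}{u}\wedge\eta,\qquad(\mu^i\partial^iv)|_H=i!\,a_i\quad(i\ge1).
$$
\end{proof}

\begin{Proposition}\label{drop}
There is a sequence of permissible blow ups $X'\to X$ such that $\sigma\le m-2$ on $X'$.
\end{Proposition}

\begin{proof}
We may assume that $X$ satisfies the conclusion of Proposition \ref{separate}. Let $p\in\Sigma$, and take the expansion given there. Then $\theta a_i\in(a_i)$ for $i\le m$, and $\theta a_i\in(a_m)$ for all $i$. The ideal $I_p$ is generated by
\begin{equation}\label{gens}
\theta v=a_0+\sum_{i\ge1}(\theta a_i)z^i\qquad\text{and}\qquad\partial_zv=\sum_{i\ge1}ia_iz^{i-1}.
\end{equation}
Hence $I_p\subset(a_0,\ldots,a_{m-2},a_mz^{m-1})$. Since $V(I)\subset D$, the elements $a_0,\ldots,a_{m-2}$ are not all zero. We claim that
$$
\Delta^{m-2}I_p=(a_0,\ldots,a_{m-2},a_mz).
$$
The inclusion $\subset$ follows by differentiating the previous one. Conversely, the left side contains $a_mz$ by (\ref{top}). It also contains $\theta v$ and $\partial_z^iv$ for $1\le i\le m-2$, which are congruent to $a_0$ and $i!\,a_i$ modulo $a_mz$. This proves the claim, and so
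$$
K_p=(z,\ a_0/a_m,\ldots,a_{m-2}/a_m).
$$

Thus Lemma \ref{princ} applies to the ideal sheaf $K$. Let $\pi:X'\to X$ be the resulting morphism. It is combinatorial over $X\setminus\Sigma$, so $\sigma\le m-2$ there. Let $q$ lie over $p\in\Sigma$, and choose a generator $e$ of $K\hO_q$ among $z$ and the $a_j/a_m$ with $j\le m-2$. It is a monomial at $q$, since it divides one. By (\ref{forms2}), $du/u$, $\eta$, $dz/e$ is a basis of $\Omega'_q$, so $\theta$, $e\partial_z$ is a basis of $\FF'_q$. Put $v_i=e^i\partial_z^iv$. By Lemma \ref{Taylor} with $\mathbf z=(z)$, and by (\ref{gens}),
$$
Q:=(\theta v,v_1,\ldots,v_m)=(a_0,a_1e,\ldots,a_me^m).
$$
This is a monomial ideal containing $I'_q=(\theta v,v_1)$.

The generator $v_m$ is redundant, by (\ref{top}). Indeed, if $e=z$, then $v_m$ is a unit times $v_{m-1}$. If $e=a_j/a_m$, then $v_m$ is a unit times $a_je^{m-1}$. This lies in $eQ$ because $j\le m-2$, and Nakayama's lemma applies. In both cases
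$$
Q=(\theta v,v_1,\ldots,v_{m-1})\subset\Delta^{m-2}I'_q,
$$
and $\sigma(q)\le m-2$ by (\ref{sandwich}).
\end{proof}

\section{Blowing up the surface}\label{S5}

For a component $E$ of $D$, put $r(E)=\ord_EJ$. We identify $E$ with its strict transforms.

\begin{Proposition}\label{base}
Suppose that $f$ is prepared and $\rho=\max_Er(E)>0$. Let $S'\to S$ be the blow up of a point $s\in D_S$. Then there is a sequence of permissible blow ups $X'\to X$ such that $f':X'\to S'$ is a prepared morphism, and:
\begin{enumerate}
\item[1)] $r'(E)\le r(E)$ for each component $E$ of $D$. The inequality is strict if $s$ is a 1-point, $f(E)=s$ and $r(E)>0$.
\item[2)] $r'(E)<\rho$ for all other components $E$ of $D'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $\mm_s$ for the ideal sheaf of $s$. The map $f'$ is a morphism as soon as $\mm_s\OO_{X'}$ is invertible, and it then satisfies our standing hypotheses.

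First suppose that $s$ is a 2-point, with boundary parameters $u_1,u_2$. These pull back to monomials, so we can principalize $\mm_s\OO_X$ by Lemma \ref{comb}, 1). The logarithmic forms of $X$ and of $S$ both pull back, so $J'=J\OO_{X'}$. Along each center, neither of $u_1,u_2$ divides the other, so their exponent vectors are linearly independent. Hence $\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}$ does not vanish there, and the new components have $r'=0$.

Now suppose that $s$ is a 1-point. Take regular parameters $u,v$ at $s$ as a base pair, so that $I=J$ along $f^{-1}(s)$. By (\ref{forms}), a local generator of $\Omega^2_{S'}(\log D_{S'})$ is obtained by dividing $\frac{du}{u}\wedge dv$ by an equation of the exceptional curve. So once $f'$ is a morphism,
\begin{equation}\label{divide}
\text{the Jacobian ideal of $X'\to S$ equals $\mm_sJ'$.}
\end{equation}

Let $L=\mm_s\OO_X+J$. At $p\in f^{-1}(s)$, write $J_p=(g)$. By (\ref{split}),
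$$
L_p=(t^l,P(t),g)=(t^k,g)
$$
for some $k$. Outside $f^{-1}(s)$, $L$ is trivial. Let $X_1\to X$ principalize $L$ as in Lemma \ref{comb}, 1). The Jacobian ideal pulls back, and we keep the names $J$ and $L$ on $X_1$. For a component $E$ of the divisor on $X_1$, put
$$
\ell(E)=\ord_EJ-\ord_EL.
$$
Then 1) holds with $\ell$ in place of $r'$. Suppose that $E$ arises from blowing up a 2-curve in $E_1\cap E_2$. The integers $d_i=\ord_{E_i}(g/t^k)$ have opposite signs, say $d_1>0>d_2$, and
$$
\ell(E)=\max(d_1+d_2,0)<d_1=\ell(E_1).
$$
By induction, $\ell(E)<\rho$ for all new components of $X_1$.

Next consider the ideal sheaf $B=\mm_sL^{-1}$ on $X_1$. At $p\in V(B)$, no element of $\mm_s\hO_p$ generates $L_p$, so $L_p=J_p=(g)$. Write $u=gw$ and $v=gz$. Then $B_p=(z,w)$, $w$ is a monomial, and $z\in\mm_p$. For some $\delta\in\FF_p$, the element $\delta v=g\,\delta z+z\,\delta g$ generates $(g)$, so $z$ is free. By Lemma \ref{princ}, we can principalize $B$, and with it $\mm_s\OO_{X_1}$, by a morphism $X'\to X_1$ which is an isomorphism outside the curve $V(B)$. Outside that curve, $J'=JL^{-1}$ by (\ref{divide}).

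Let $q\in X'$ lie over $p\in V(B)$, and let $(e)=B\hO_q$. Choose a basis $du/u,\eta,dz$ of $\Omega_p$, and let $\theta,\partial$ be the last two members of the dual basis. By (\ref{forms2}), the Jacobian ideal of $X'\to S$ at $q$ is generated by
$$
\theta v=z\,\theta g\in(eg)\qquad\text{and}\qquad e\,\partial v=eg\,(1+z\,\partial g/g).
$$
It therefore equals $(eg)=\mm_s\hO_q$, and $J'_q=(1)$ by (\ref{divide}). Thus $J'$ is invertible everywhere. We have $r'=\ell$ on the components coming from $X_1$, and $r'=0$ on the rest.
\end{proof}

\section{Preparation and toroidalization}\label{S6}

The following are the two theorems of \cite[Section 6]{C4}. The first is stated there under a further hypothesis (1-preparedness), which we do not need.

\begin{Theorem}\label{ThmA}
Let $f:X\to S$ be a dominant morphism from a nonsingular 3-fold to a nonsingular surface, over an algebraically closed field of characteristic zero. Let $D_S$ be a reduced SNC divisor on $S$ such that $D_X=f^{-1}(D_S)_{\rm red}$ is an SNC divisor and $f$ is smooth outside $D_X$. Then there is a sequence $X'\to X$ of permissible blow ups, of points and nonsingular curves lying over $D_X$, such that $X'\to S$ is prepared.
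\end{Theorem}

\begin{proof}
Make $X$ clean by a combinatorial morphism. If $\max\sigma=m-1>0$, apply Proposition \ref{drop}, and make the result clean again, which does not increase $\sigma$. After finitely many repetitions, $X$ is clean and $\sigma=0$ everywhere. Then $J=J^\infty$ is invertible.
\end{proof}

\begin{Theorem}\label{ThmB}
Under the hypotheses of Theorem \ref{ThmA}, there are a sequence $X'\to X$ of permissible blow ups, of points and nonsingular curves lying over $D_X$, and a sequence $S'\to S$ of blow ups of points lying over $D_S$, such that the induced map $X'\to S'$ is a morphism which is toroidal for the reduced preimages of $D_X$ and $D_S$.
\end{Theorem}

\begin{proof}
By Theorem \ref{ThmA} we may assume that $f$ is prepared. If $J\ne\OO_X$, choose a component $E$ of $D$ for which $r(E)=\rho>0$ is maximal. Then $f(E)$ is a point. Otherwise, a general point $p\in E$ would map to a 1-point, with regular parameters $u,v$ forming a base pair, and $d(v|_E)$ would be nonzero at $p$ by generic smoothness. This would give $J_p=(1)$.

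Apply Proposition \ref{base} with $s=f(E)$, and repeat as long as $r(E)=\rho$. Whenever $s$ is a 2-point, the positive integer $\ord_Ef^*D_S$ decreases, because the exceptional curve has multiplicity two in the pullback of $D_S$. Whenever $s$ is a 1-point, $r(E)$ decreases. So after finitely many steps $r(E)<\rho$, no multiplicity has increased, and all new components have multiplicity less than $\rho$. By induction on $\rho$ and on the number of components attaining it, we reach $J=\OO_X$.

This is the Jacobian criterion for $f$ to be toroidal, and we recall why. Outside $D$ the morphism is smooth. Let $p\in D$, and let $u,v$ be coordinates at $f(p)$, with $u$ a boundary coordinate. If $f(p)$ is a 1-point, then $\frac{du}{u}\wedge dv$ does not vanish at $p$, so $v$ is free at $p$. Suppose that $f(p)$ is a 2-point. If the exponent vectors $\alpha,\beta$ of $u,v$ are independent, the unit factors can be absorbed into the boundary coordinates $\mathbf x$. If they are dependent, we can write $u=t^l$ and $v=t^n\varepsilon$ with $\varepsilon$ a unit. Then $\frac{du}{u}\wedge d\varepsilon$ does not vanish at $p$, so $\varepsilon-\varepsilon(p)$ is free. Thus, in suitable coordinates, $(u,v)$ is one of
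$$
(t^l,\ z),\qquad(\mathbf x^\alpha,\ \mathbf x^\beta),\qquad\big(t^l,\ t^n(c+z)\big)\ \text{ with }0\ne c\in\kk,
$$
where $z$ is free. Each of these is the completion at a point of a dominant toric morphism, with $D$ and $D_S$ as the toric boundaries.
\end{proof}

\end{document}
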